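\documentclass{article}
\usepackage[margin=1.5in]{geometry}
\usepackage{amssymb,amsmath,amsthm,graphicx}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\phi}{\varphi}
\newcommand{\ee}{\varepsilon}
\newcommand{\existsi}{\mathord{\exists\hspace{-.4em}\exists}}
\newcommand{\lori}{\mathbin{\rotatebox[origin=c]{-90}{$\geqslant$}}}
\newcommand{\inqbq}{\ensuremath{\mathsf{InqBQ}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Spec}{\mathrm{Sp}}
\newcommand{\apart}{\mathrel{\#}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof that inquisitive first-order logic is neither compact nor recursively axiomatizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

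\begin{document}
\maketitle

\begin{abstract}
Inquisitive first-order logic adds questions to classical predicate logic. Ciardelli and Kontinen recently proved that its entailment relation is not compact and that its validities are not recursively enumerable.

We obtain both theorems from one observation, verified directly from the semantic clauses: inclusions between the spectra of first-order sentences about tournaments can be written as inquisitive entailments. The proof quotes no result about inquisitive logic, and it uses neither dependence formulas nor Trakhtenbrot's theorem. It also needs fewer symbols. Equality and two constants suffice for both theorems, and so do two unary predicates without equality.
\end{abstract}

\section{Introduction}

Inquisitive logic treats questions as formulas on a par with statements. A formula is evaluated at a set of possible worlds, called a \emph{state}, which supports a statement by making it true throughout, and supports a question by determining an answer to it. The first-order system \inqbq\ \citep{Ciardelli:09,Ciardelli:23} forms questions with an inquisitive disjunction $\lori$ and an inquisitive existential quantifier $\existsi$. Two questions about this system were open for a long time:
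\begin{itemize}
\item \textbf{Question 1: Entailment-compactness.} Can every entailment be obtained from finitely many of its premises?
\item \textbf{Question 2: Recursive enumerability.} Can the valid formulas be listed by an algorithm?
\end{itemize}
The answers are positive for the classical antecedent fragment \citep{Grilletti:21} and for the restricted existential fragment \citep{CiardelliGrilletti:22}.

For the whole logic, \cite{CiardelliKontinen:26} proved that both answers are negative. Following \cite{KontinenCiardelli:26}, they use dependence formulas to say that every injection of the domain into itself is onto, which characterizes finiteness in suitable models. This refutes compactness over models where equality is identity. A second model construction, combined with the conservativity of \inqbq\ over classical logic, reduces finite validity to validity over such models, so that Trakhtenbrot's theorem applies. A transfer theorem \citep[Proposition 5.5.31]{Ciardelli:23} then carries both results to arbitrary models. We know of no other proof.

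In this paper we take a more direct route. At a fixed state, the operators $\land,\lori,\forall,\existsi$ obey Tarski's clauses for $\land,\lor,\forall,\exists$. So if a state is viewed as a binary relation, we can state any first-order property in which that relation occurs only positively, simply by changing the notation. For a \emph{tournament} positivity is no restriction, since the absence of an arc between two points amounts to the presence of the opposite arc. Implication quantifies over substates, and so a single implication says that no tournament on the domain satisfies a given sentence. It follows that inclusions between spectra are entailments of \inqbq\ (Corollary~\ref{cor:spectra}).

Both theorems then become remarks about classical logic. Compactness fails because infinitely many spectra can partition the non-zero cardinals. Enumerability fails because one cannot enumerate the sentences whose spectrum contains all infinite cardinals. One model construction serves for both theorems and for both treatments of equality. Dependence formulas, the conservativity theorem, the transfer theorem, and Trakhtenbrot's theorem all drop out. What we use instead, and only for Question~2, is a short coding of graphs as tournaments, the undecidability of the first-order theory of graphs, and the L\"owenheim--Skolem theorem.

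The argument also proves more. Ciardelli and Kontinen answer Question~1 in the signature $\{=,a,b\}$ with two constants, but need a further predicate or function symbol for Question~2. Here $\{=,a,b\}$ is enough for both. Two unary predicates are enough as well, which answers their question about the monadic fragment.

Several ingredients are borrowed. The sentences $\rho$ and $\theta$ below, the idea of fullness, and the model whose worlds are pairs of individuals are taken from \cite{CiardelliKontinen:26}. The use of implication to quantify over relations goes back to work in team semantics by \cite{AbramskyVaananen:09} and \cite{Yang:13}, and the Tarskian behavior of the inquisitive operators is familiar from \cite{Yang:14}. Simulating a binary predicate by two unary ones is a device of \cite{Kripke:62}. Our contribution is the reduction from spectra of tournaments.

Section~\ref{sec:background} recalls the definitions. Sections~\ref{sec:compactness} and~\ref{sec:re} answer Questions~1 and~2. Section~\ref{sec:monadic} treats monadic signatures, and Section~\ref{sec:conclusion} concludes.

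\section{Background}\label{sec:background}

\paragraph{Syntax.} A signature consists of predicate and function symbols; it need not contain equality. Formulas of \inqbq\ are generated from the usual atoms and $\bot$ by $\land$, $\lori$, $\to$, $\forall$, and $\existsi$. We write $\neg\phi$ for $\phi\to\bot$, and use $\neq$ and $\leftrightarrow$ as the customary abbreviations.

\paragraph{Models.} A model consists of a non-empty set $W$ of worlds, a non-empty set $D$ of individuals, and an interpretation $\sigma_w$ over $D$ of each symbol $\sigma$ at each world $w$. The relation $=_w$ is only required to be a congruence for the interpretations at $w$. In an \emph{id-model}, every $=_w$ is the identity on $D$.

\paragraph{Semantics.} A \emph{state} is a set $s\subseteq W$. In place of assignments we allow individuals as parameters, each denoting itself at every world. Support is defined as follows:
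\begin{itemize}
\item $s\models p$ iff $p$ is true at every $w\in s$, when $p$ is an atom;
\item $s\models\bot$ iff $s=\emptyset$;
\item $s\models\phi\land\psi$ iff $s\models\phi$ and $s\models\psi$;
\item $s\models\phi\lori\psi$ iff $s\models\phi$ or $s\models\psi$;
\item $s\models\forall x\,\phi(x)$ iff $s\models\phi(d)$ for every $d\in D$;
\item $s\models\existsi x\,\phi(x)$ iff $s\models\phi(d)$ for some $d\in D$;
\item $s\models\phi\to\psi$ iff every $t\subseteq s$ that supports $\phi$ supports $\psi$.
\end{itemize}
If $\phi$ is built from atoms and $\bot$ by $\land$ and $\to$ alone, then
\begin{equation}\label{eq:flat}
s\models\phi\iff\phi\text{ is classically true at every }w\in s.
\end{equation}
This is an immediate induction; for an implication, the left-to-right direction is obtained by testing the singletons $t=\{w\}$.

\paragraph{Entailment and validity.} We write $\Phi\models\psi$ if every state, in any model, that supports all sentences in $\Phi$ supports $\psi$. A sentence is \emph{valid} if every state supports it. Restricting attention to id-models gives \emph{id-entailment}, written $\models_\id$, and \emph{id-validity}. By the last clause above, $\phi\to\psi$ is valid iff $\phi\models\psi$, and id-valid iff $\phi\models_\id\psi$.

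\section{Entailment in \inqbq\ is not compact}\label{sec:compactness}

In this section and the next, \inqbq\ is taken over any signature that contains equality and two constants $a,b$.

Let $\alpha,\beta$ range over ordinary first-order sentences with equality and one binary predicate $T$. A relation $T$ on a non-empty set is \emph{asymmetric} if $Txy$ and $Tyx$ never hold together, even for $x=y$. It is a \emph{tournament} if it is asymmetric and satisfies
\[\tau:=\forall x\forall y\,(x=y\lor Txy\lor Tyx).\]
The \emph{spectrum} $\Spec(\alpha)$ is the class of all sizes, finite or infinite, of sets carrying a tournament that satisfies $\alpha$.

In a tournament, $\neg Txy$ is equivalent to $x=y\lor Tyx$. Put $\alpha$ in negation normal form, make this replacement everywhere, and conjoin $\tau$. The resulting sentence $\alpha^+$ is built from literals of the forms $x=y$, $x\neq y$, $Txy$ by $\land,\lor,\forall,\exists$. An asymmetric relation satisfies $\alpha^+$ exactly when it is a tournament satisfying $\alpha$.

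\begin{definition}\label{def:translation}
Let $N(x,y):=\neg(x=a\land y=b)$. Let $\alpha^*$ be the \inqbq-sentence obtained from $\alpha^+$ by writing $N,\lori,\existsi$ in place of $T,\lor,\exists$. Put
\begin{align*}
\rho&:=\forall x\forall y\,(x=y\lori x\neq y),\\
\theta&:=\existsi x\existsi y\,N(x,y),\\
\eta_\alpha&:=\alpha^*\to\existsi x\existsi y\,(N(x,y)\land N(y,x)).
\end{align*}
\end{definition}

Call a state $s$ \emph{full} if it supports $\rho$ but not $\theta$. A full state is non-empty, since $\emptyset\models\theta$, and by $\rho$ all its worlds interpret equality by the same equivalence relation $\sim$. We write $[d]$ for the class of $d$, and $V_s$ for the set of classes.

\begin{lemma}\label{lem:main}
If $s$ is full, then $s\models\eta_\alpha\iff |V_s|\notin\Spec(\alpha)$.
\end{lemma}

\begin{proof}
Write $V=V_s$. Each world $w\in s$ names a pair $([a_w],[b_w])\in V^2$. For $t\subseteq s$, let $T_t\subseteq V^2$ consist of the pairs that no world of $t$ names. By \eqref{eq:flat},
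\begin{equation}\label{eq:atom}
t\models N(d,e)\iff([d],[e])\in T_t.
\end{equation}
As $s\not\models\theta$, every pair is named by some world of $s$. Hence every relation $T\subseteq V^2$ has the form $T_t$: let $t$ consist of the worlds of $s$ that do not name a pair in $T$.

By \eqref{eq:atom}, a substate $t$ fails to support the consequent of $\eta_\alpha$ iff $T_t$ is asymmetric. Such a $t$ is non-empty, because $T_\emptyset=V^2$, and therefore
\begin{equation}\label{eq:equality}
t\models d=e\iff[d]=[e],\qquad t\models d\neq e\iff[d]\neq[e].
\end{equation}
The clauses for $\land,\lori,\forall,\existsi$ keep $t$ fixed and match Tarski's clauses for $\land,\lor,\forall,\exists$, and the map $d\mapsto[d]$ is onto $V$. So \eqref{eq:atom} and \eqref{eq:equality} extend by induction to
\[t\models\alpha^*\iff(V,T_t)\text{ satisfies }\alpha^+.\]
Thus $s\not\models\eta_\alpha$ iff some asymmetric relation on $V$ satisfies $\alpha^+$, that is, iff $|V|\in\Spec(\alpha)$.
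\end{proof}

\begin{corollary}\label{cor:spectra}
For any set $\Gamma\cup\{\beta\}$ of first-order sentences about $T$, the following are equivalent:
\begin{enumerate}
\item $\Spec(\beta)\subseteq\bigcup_{\alpha\in\Gamma}\Spec(\alpha)$;
\item $\{\rho\}\cup\{\eta_\alpha\mid\alpha\in\Gamma\}\models\theta\lori\eta_\beta$;
\item $\{\rho\}\cup\{\eta_\alpha\mid\alpha\in\Gamma\}\models_\id\theta\lori\eta_\beta$.
\end{enumerate}
\end{corollary}

\begin{proof}
By the lemma, the counterexamples to the entailment are exactly the full states $s$ such that $|V_s|$ lies in $\Spec(\beta)$ but in no $\Spec(\alpha)$ with $\alpha\in\Gamma$. So it suffices to realize each non-zero cardinal as $|V_s|$ for a full state $s$ of an id-model. Take $D$ of that cardinality, let $s=W=D^2$, and let $a$ and $b$ denote $d$ and $e$ at the world $(d,e)$. Interpret equality as identity and any other symbols arbitrarily.
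\end{proof}

\noindent
The two main theorems require no further reasoning about states.

\begin{theorem}\label{thm:compactness}
Over any signature containing $\{=,a,b\}$, neither entailment nor id-entailment in \inqbq\ is compact.
\end{theorem}

\begin{proof}
For $n\geq1$, let $\ee_n$ say that there are exactly $n$ elements, so that $\Spec(\ee_n)=\{n\}$. Let $\ee_\infty$ say that $T$ is a strict linear order without a last element, so that $\Spec(\ee_\infty)$ consists of all infinite cardinals. These spectra partition the non-zero cardinals, which form the spectrum of $\beta:=\forall x\,(x=x)$. By Corollary~\ref{cor:spectra},
\[\rho,\ \eta_{\ee_\infty},\ \eta_{\ee_1},\ \eta_{\ee_2},\ \ldots\ \models\ \theta\lori\eta_\beta,\]
and this entailment fails, even over id-models, as soon as one premise $\eta_{\ee_n}$ is omitted.
\end{proof}

\section{Recursive enumerability}\label{sec:re}

A \emph{graph} is a non-empty set with a symmetric irreflexive relation $E$. We use the classical fact that the set of first-order sentences true in all graphs is undecidable \citep[see][]{ELTT:65}. This set is recursively enumerable (r.e.) by the completeness theorem, so its complement is not. Equivalently, the set of sentences true in \emph{some} graph is not r.e. A routine incidence coding carries this over to tournaments.

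\begin{lemma}\label{lem:graphs}
From a first-order sentence $\gamma$ about graphs one can compute a sentence $\gamma'$ about $T$ such that $\gamma$ holds in some graph iff $\Spec(\ee_\infty)\subseteq\Spec(\gamma')$.
\end{lemma}

\begin{proof}
Read $Txy$ as ``$x$ beats $y$''. In a tournament, any point $c$ that beats something defines a graph $G_c$. Its vertices are the points beaten by $c$, and its edges are given by
\[x\neq y\land\exists z\,(Tzc\land Tzx\land Tzy).\]
Let $\gamma'$ say that some $G_c$ satisfies $\gamma$. Explicitly, with $c,z$ fresh variables, $\gamma'$ is $\exists c\,(\exists x\,Tcx\land\gamma^c)$, where $\gamma^c$ arises by restricting the quantifiers of $\gamma$ to the points beaten by $c$ and then substituting the displayed formula for $Exy$.

If $\Spec(\ee_\infty)\subseteq\Spec(\gamma')$, then some tournament satisfies $\gamma'$, so some graph satisfies $\gamma$.

Conversely, let $G$ be a graph satisfying $\gamma$. Add to its vertices a new point $c$ and an infinite set $Z$ of further points, containing a separate point $z_e$ for each edge $e$. Let $c$ beat all vertices of $G$ and lose to all points of $Z$. Let each $z_e$ beat the two ends of $e$; in all other pairs consisting of a vertex of $G$ and a point of $Z$, let the vertex win. Orient the remaining pairs arbitrarily. Then $G_c=G$, so this infinite tournament satisfies $\gamma'$. By the L\"owenheim--Skolem theorem, $\gamma'$ holds in tournaments of every infinite size.
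\end{proof}

\begin{theorem}\label{thm:re}
Over any signature containing $\{=,a,b\}$, neither the validities nor the id-validities of \inqbq\ are r.e. In particular, neither set has a recursive axiomatization.
\end{theorem}

\begin{proof}
Combine Lemma~\ref{lem:graphs} with Corollary~\ref{cor:spectra} for $\Gamma=\{\gamma'\}$ and $\beta=\ee_\infty$. A sentence $\gamma$ holds in some graph iff
\[(\rho\land\eta_{\gamma'})\to(\theta\lori\eta_{\ee_\infty})\]
is valid, iff it is id-valid. This implication is computable from $\gamma$, and the sentences that hold in some graph are not r.e.
\end{proof}

\noindent
Theorem~4.4 of \cite{CiardelliKontinen:26} is the special case of a signature $\Sigma\cup\{=,a,b\}$ in which $\Sigma$ has a further predicate of arity at least two or a function symbol of positive arity.\footnote{When $\Sigma$ consists of a single unary function symbol, the reduction given there does not yield the stated conclusion, since finite validity for one unary function with equality is decidable \citep[Chapter~7]{BGG:97}. Theorem~\ref{thm:re} shows that the conclusion holds in this case too.}

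\section{Extension to monadic signatures}\label{sec:monadic}

The same proof works without constants or equality once the three kinds of literal are translated differently.

\begin{theorem}\label{thm:monadic}
Theorems~\ref{thm:compactness} and~\ref{thm:re} also hold over any signature containing two unary predicates $P,Q$.
\end{theorem}

\begin{proof}
In Definition~\ref{def:translation}, take $N(x,y):=\neg(Px\land Qy)$, and replace the literals $x=y$ and $x\neq y$ in $\alpha^*$ and in $\rho$ by, respectively,
\begin{align*}
x\approx y&\ :=\ (Px\leftrightarrow Py)\land(Qx\leftrightarrow Qy),\\
x\apart y&\ :=\ \neg(Px\land Py)\land\neg(Qx\land Qy).
\end{align*}
It suffices to recover Lemma~\ref{lem:main} and Corollary~\ref{cor:spectra}.

For a full state $s$, let $d\sim e$ mean $s\models d\approx e$. By \eqref{eq:flat}, this is an equivalence relation, and for $w\in s$ the sets $P_w$ and $Q_w$ are unions of classes. By $\rho$, each of them is empty or a single class. Let $w$ name the pair $(P_w,Q_w)$ if both sets are non-empty, and no pair otherwise. Then \eqref{eq:atom} holds as before.

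The only other step to check in the lemma is \eqref{eq:equality}, for $T_t$ asymmetric. By $\rho$ and \eqref{eq:flat}, $t$ supports $d\approx e$ if $d\sim e$, and $d\apart e$ otherwise. It cannot support both: as $([d],[d])\notin T_t$, some world of $t$ makes $Pd$ true, and there the two formulas contradict each other.

For the corollary, put $P_w=\{d\}$ and $Q_w=\{e\}$ at the world $w=(d,e)$. The state $D^2$ is then full, and $\sim$ is the identity.
\end{proof}

\noindent
Each of the signatures treated in the corollaries of Section~5 of \cite{CiardelliKontinen:26} contains two unary predicates, so those results are included in Theorem~\ref{thm:monadic}.

\section{Conclusion and open problems}\label{sec:conclusion}

The failures of compactness and of recursive axiomatizability in \inqbq\ have a common source: entailment can express inclusions between first-order spectra. Equality with two constants is enough for this, as are two unary predicates.

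The proof also bears on a further question of \cite{CiardelliKontinen:26}. They ask whether compactness and enumerability are restored if negation is taken as primitive and implications may not be nested on the left. With negation primitive, each sentence in the proof of Theorem~\ref{thm:compactness} contains at most one implication, so this fragment is not compact. The sentences in the proof of Theorem~\ref{thm:re} do involve left-nesting, and give no information about the validities of the fragment.

Finally, our argument uses two predicates in order to tell the two ends of an arc apart. We leave open whether both theorems persist for a single unary predicate without equality.

\begin{thebibliography}{99}

\bibitem[Abramsky and V\"a\"an\"anen(2009)]{AbramskyVaananen:09}
S.~Abramsky and J.~V\"a\"an\"anen (2009). From IF to BI: a tale of dependence and separation. \emph{Synthese} 167, 207--230.

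\bibitem[B\"orger et~al.(1997)]{BGG:97}
E.~B\"orger, E.~Gr\"adel, and Y.~Gurevich (1997). \emph{The Classical Decision Problem}. Springer.

\bibitem[Ciardelli(2009)]{Ciardelli:09}
I.~Ciardelli (2009). \emph{Inquisitive Semantics and Intermediate Logics}. MSc thesis, University of Amsterdam.

\bibitem[Ciardelli(2023)]{Ciardelli:23}
I.~Ciardelli (2023). \emph{Inquisitive Logic: Consequence and Inference in the Realm of Questions}. Springer.

\bibitem[Ciardelli and Grilletti(2022)]{CiardelliGrilletti:22}
I.~Ciardelli and G.~Grilletti (2022). Coherence in inquisitive first-order logic. \emph{Annals of Pure and Applied Logic} 173, 103155.

\bibitem[Ciardelli and Kontinen(2026)]{CiardelliKontinen:26}
I.~Ciardelli and J.~Kontinen (2026). Inquisitive first-order logic is neither compact nor recursively axiomatizable. arXiv:2603.20845.

\bibitem[Ershov et~al.(1965)]{ELTT:65}
Yu.~L. Ershov, I.~A. Lavrov, A.~D. Taimanov, and M.~A. Taitslin (1965). Elementary theories. \emph{Russian Mathematical Surveys} 20(4), 35--105.

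\bibitem[Grilletti(2021)]{Grilletti:21}
G.~Grilletti (2021). Completeness for the classical antecedent fragment of inquisitive first-order logic. \emph{Journal of Logic, Language and Information} 30, 725--751.

\bibitem[Kontinen and Ciardelli(2026)]{KontinenCiardelli:26}
J.~Kontinen and I.~Ciardelli (2026). On the expressive power of inquisitive team logic and inquisitive first-order logic. arXiv:2603.08646.

\bibitem[Kripke(1962)]{Kripke:62}
S.~A. Kripke (1962). The undecidability of monadic modal quantification theory. \emph{Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik} 8, 113--116.

\bibitem[Yang(2013)]{Yang:13}
F.~Yang (2013). Expressing second-order sentences in intuitionistic dependence logic. \emph{Studia Logica} 101, 323--342.

\bibitem[Yang(2014)]{Yang:14}
F.~Yang (2014). \emph{On Extensions and Variants of Dependence Logic}. PhD thesis, University of Helsinki.

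\end{thebibliography}

\end{document}
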